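\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bgm}{L_a^2(\mathbb{D}^2)}
\newcommand{\V}{\mathcal{V}^*(p)}
\newcommand{\W}{\mathcal{W}^*(p)}

\begin{document}
\title{Multiplication by $z^k+w^l$ on $L_a^2(\mathbb{D}^2)$:\\ a short proof of the Dan--Huang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} For $p=z^k+w^l$, Dan and Huang determined the von
Neumann algebra $\V$ of all operators on $\bgm$ that commute with $M_p$ and
$M_p^*$. This paper gives a short, self-contained proof of their theorem. The
operator $M_p$ is split into elementary pieces, each of which is shown to lie in
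the von Neumann algebra generated by $M_p$. A linear basis of $\V$, and with it
every reducing subspace of $M_p$, is then read off.

\section{Introduction}

Commutants and reducing subspaces of multiplication operators were studied first
on the Hardy space of the unit disk $\mathbb{D}$, see for instance \cite{Cow},
and later on the Bergman space, see \cite{Zhu,SZ,DPW}. Over the bidisk, monomial
symbols were treated in \cite{LZ,SL}, and the symbol $z^k+w^l$ by Dan and Huang
\cite{DH}. Their work was continued in \cite{WDH} for $\alpha z^k+\beta w^l$, in
\cite{GW1,GW2} for tensor products of weighted shifts and graded structures, and
in \cite{DLSH} for nonanalytic symbols.

Let $\bgm$ be the Bergman space of the bidisk, with normalized volume measure.
Fix integers $k,l\geq1$, put $p(z,w)=z^k+w^l$, and let $M_p$ be multiplication
by $p$ on $\bgm$. Write $\W$ for the von Neumann algebra generated by $M_p$, and
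$\V=\{M_p,M_p^*\}'$ for its commutant. A closed subspace is \emph{reducing} if
it is invariant under $M_p$ and $M_p^*$. Its projection then lies in $\V$, so it
is invariant under all of $\W$. A nonzero reducing subspace is \emph{minimal} if
its projection is minimal in $\V$, and two reducing subspaces are
\emph{unitarily equivalent} if their projections are equivalent in $\V$. The
smallest reducing subspace containing a vector $h$ is denoted by $[h]$.

The result to be proved is the following \cite[Theorem 1.1]{DH}.

\begin{thm}\label{main}
Let $\delta=\gcd(k,l)$. There is a $*$-isomorphism
$$\V\cong\Big(\bigoplus_{i=1}^{m}M_2(\C)\Big)\oplus\Big(\bigoplus_{i=1}^{m'}\C\Big),
\qquad m=\frac{\delta^2-\delta}{2},\quad m'=kl-\delta^2+2\delta .$$
In particular, $\V$ is of type I and has dimension $kl+\delta^2$.
\end{thm}

Since $m'\geq 2$, and $m=0$ exactly when $\delta=1$, one has at once:

\begin{cor}
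The center of $\V$ is never trivial, and $\V$ is abelian precisely when $k$ and
$l$ are coprime.
\end{cor}

To describe the reducing subspaces, we rescale the exponents. Put
$\Lambda_n=\{\frac1n,\frac2n,\frac3n,\dots\}$ and label the standard orthonormal
basis of $\bgm$ by $\Lambda_k\times\Lambda_l$:
$$e_{x,y}=\sqrt{(i+1)(j+1)}\,z^iw^j,\qquad x=\frac{i+1}{k},\quad y=\frac{j+1}{l}
\qquad(i,j\geq0).$$
In this basis $k$ and $l$ disappear from the formula for $M_p$:
\begin{equation}\label{Mp}
M_pe_{x,y}=\omega(x)\,e_{x+1,y}+\omega(y)\,e_{x,y+1},\qquad
\omega(x)=\sqrt{\frac{x}{x+1}} .
\end{equation}
Set
$$\Omega=\{(s,t)\in\Lambda_k\times\Lambda_l: s,t\leq1\},\qquad
\Omega_0=\{(s,t)\in\Omega:(t,s)\in\Omega\}.$$
Then $\Omega$ has $kl$ elements. As $\Lambda_k\cap\Lambda_l=\Lambda_\delta$, the
set $\Omega_0=\{\frac1\delta,\frac2\delta,\dots,1\}^2$ has $\delta^2$ elements.
By \eqref{Mp}, $\bgm$ is the orthogonal sum of the reducing subspaces
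$$L_{s,t}=\overline{\operatorname{span}}\{e_{s+i,\,t+j}: i,j=0,1,2,\dots\},
\qquad (s,t)\in\Omega .$$
Let $P_{s,t}\in\V$ be the projection onto $L_{s,t}$. For $(s,t)\in\Omega_0$,
define the flip $U_{s,t}$ from $L_{s,t}$ onto $L_{t,s}$ by
$$U_{s,t}e_{x,y}=e_{y,x}\quad (e_{x,y}\in L_{s,t}),\qquad
U_{s,t}=0\ \text{ on }L_{s,t}^\perp .$$
The symmetry of \eqref{Mp} shows that each flip commutes with $M_p$. Moreover,
\begin{equation}\label{flip}
U_{s,t}^*=U_{t,s},\qquad U_{t,s}U_{s,t}=P_{s,t},
\end{equation}
so $U_{s,t}\in\V$. For $(s,s)\in\Omega$, let $M_s^\pm$ be the range of the
projection $\frac12(P_{s,s}\pm U_{s,s})$. The next theorem, also from
\cite{DH}, will be obtained as a by-product.

\begin{thm}\label{minimal}
The spaces $L_{s,t}$ with $s\neq t$, together with the spaces $M_s^+$ and
$M_s^-$, are minimal reducing subspaces for $M_p$, and their orthogonal sum is
$\bgm$.
\end{thm}

The parameters $s,t$, the subspaces and flips above, and the use of the diagonal
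operator $T=M_p^*M_p-M_pM_p^*$ all come from \cite{DH}. The proof there examines
when two eigenvalues of $T$ coincide, and then settles minimality and unitary
equivalence case by case. We look instead at the \emph{change} of the eigenvalue
under one step of $M_p$. This change depends on one variable only, and is
eventually strictly monotone in it. Coincidences of eigenvalues thus play no
role, and neither minimality nor inequivalence needs a separate analysis.

Isolating a transition by the spectral gap that it crosses is a familiar device
in control theory; see Altafini \cite{Al} and, for infinite dimensions, Keyl
\cite{Ke}. The last step of our argument is an elementary instance of
Schur--Weyl duality for two tensor factors. What this paper adds is the
application of these ideas to $M_p$, in Proposition \ref{pieces}. I know of no
earlier proof of Theorem \ref{main} along these lines, although I have been able
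to compare details only with \cite{DH}, and not with
\cite{WDH,GW1,GW2,DLSH}. No result from any of the cited papers is used in the
proofs.

Section 2 splits $M_p$ into pieces that lie in $\W$. Section 3 finds a basis of
$\V$ and deduces Theorem \ref{minimal}. Section 4 arranges this basis into
matrix blocks, which proves Theorem \ref{main}.

\section{Preliminary lemmas}

Put $\Lambda=\Lambda_k\cup\Lambda_l$. For a bounded real function $f$ on
$\Lambda$, define
$$D_fe_{x,y}=\big(f(x)+f(y)\big)e_{x,y},\qquad \Delta f(u)=f(u+1)-f(u).$$
For $u\in\Lambda$, let $\chi_u$ be the indicator function of $\{u\}$, and define
$$R_ue_{x,y}=\chi_u(x)\,e_{x+1,y}+\chi_u(y)\,e_{x,y+1},\qquad N_u=D_{\chi_u}.$$
Thus $R_u$ raises an index from $u$ to $u+1$, its adjoint lowers an index from
$u+1$ to $u$, and $N_u$ counts the indices equal to $u$.

Both $M_p$ and $R_u$ are sums of a weighted shift in $x$ and a weighted shift in
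$y$. A shift in $x$ commutes with a shift in $y$ and with its adjoint, so
self-commutators can be computed one variable at a time. This gives
\begin{equation}\label{RR}
R_u^*R_u-R_uR_u^*=N_u-N_{u+1}
\end{equation}
and
\begin{equation}\label{T}
T=M_p^*M_p-M_pM_p^*=D_\phi,\qquad
\phi(x)=\begin{cases}
\omega(x)^2, & x\leq1,\\[1mm]
\omega(x)^2-\omega(x-1)^2=\dfrac1{x(x+1)}, & x>1.
\end{cases}
\end{equation}

\begin{lem}\label{gap}
Suppose that $D_f\in\W$, and that $u\in\Lambda$ is the only point at which
$\Delta f$ takes the value $c=\Delta f(u)$. Then $R_u\in\W$.
\end{lem}

\begin{proof}
Let $Q_\lambda\in\W$ be the spectral projection onto $\ker(D_f-\lambda)$. Summing
over the eigenvalues of $D_f$, put
$$S=\sum_\lambda Q_{\lambda+c}M_pQ_\lambda .$$
The terms have mutually orthogonal initial spaces and mutually orthogonal ranges,
and norms at most $\|M_p\|$. So the sum converges strongly, and $S\in\W$.

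For $\lambda=f(x)+f(y)$ we have $Se_{x,y}=Q_{\lambda+c}M_pe_{x,y}$. The two
vectors $e_{x+1,y}$ and $e_{x,y+1}$ in \eqref{Mp} are eigenvectors of $D_f$, with
eigenvalues $\lambda+\Delta f(x)$ and $\lambda+\Delta f(y)$. Hence
$Q_{\lambda+c}$ keeps the first exactly when $x=u$, and the second exactly when
$y=u$. That is, $S=\omega(u)R_u$, and $\omega(u)\neq0$.
\end{proof}

\begin{prop}\label{pieces}
For every $u\in\Lambda$, both $R_u$ and $N_u$ belong to $\W$.
\end{prop}

\begin{proof}
By \eqref{T}, $D_\phi\in\W$ and
$$\Delta\phi(u)=\frac{-2}{u(u+1)(u+2)}\qquad(u>1).$$
So $\Delta\phi$ is injective outside the finite set $\Lambda\cap(0,1]$, and
Lemma \ref{gap} gives $R_u\in\W$ for all but finitely many $u\in\Lambda$.

Since $\|N_v\|\leq2$ and $N_ve_{x,y}=0$ for $v>\max\{x,y\}$, the operators $N_v$
tend to $0$ strongly as $v\to\infty$. Therefore \eqref{RR} telescopes to the
strongly convergent series
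\begin{equation}\label{tel}
N_v=\sum_{n=0}^\infty\big(R_{v+n}^*R_{v+n}-R_{v+n}R_{v+n}^*\big),
\qquad v\in\Lambda .
\end{equation}
Suppose that some $R_u$ is not in $\W$, and take the largest such $u$. By
\eqref{tel}, $D_{\chi_{u+1}}=N_{u+1}\in\W$. But $\Delta\chi_{u+1}$ takes the
value $1$ at $u$ and nowhere else, so Lemma \ref{gap} gives $R_u\in\W$, a
contradiction. Hence every $R_u$ lies in $\W$, and by \eqref{tel} so does every
$N_u$.
\end{proof}

\section{Minimal reducing subspaces}

This section shows that the projections and the flips span $\V$. We test an
operator on the single vector $e_{s+1,t}$ of each $L_{s,t}$. This vector is
chosen because its two indices are always different: $t\leq1<s+1$.

\begin{lem}\label{cyclic}
For $(s,t)\in\Omega$, $[e_{s+1,t}]=L_{s,t}$.
\end{lem}

\begin{proof}
The space $K=[e_{s+1,t}]$ lies in $L_{s,t}$, and by Proposition \ref{pieces} it
is invariant under every $R_u$ and $R_u^*$. Since $t\leq1$,
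$$R_s^*e_{s+1,t}=e_{s,t},\qquad R_{s+i}\,e_{s+i,t}=e_{s+i+1,t}\quad(i\geq1).$$
Thus $K$ contains the row $\{e_{s+i,t}:i\geq0\}$. By \eqref{Mp},
$$\omega(y)\,e_{x,y+1}=M_pe_{x,y}-\omega(x)\,e_{x+1,y},$$
so along with any row of $L_{s,t}$ the space $K$ contains the next one.
Therefore $K=L_{s,t}$.
\end{proof}

\begin{prop}\label{basis}
The operators $P_{s,t}$, $(s,t)\in\Omega$, and $U_{s,t}$, $(s,t)\in\Omega_0$,
form a linear basis of $\V$.
\end{prop}

\begin{proof}
Let $X\in\V$ and $(s,t)\in\Omega$. By Proposition \ref{pieces}, $X$ commutes with
$N_{s+1}$ and $N_t$, so it preserves
$$\ker(N_{s+1}-I)\cap\ker(N_t-I).$$
This space is spanned by the basis vectors with one index equal to $s+1$ and the
other equal to $t$. These are $e_{s+1,t}$ and, if $(s,t)\in\Omega_0$, also
$e_{t,s+1}=U_{s,t}e_{s+1,t}$. So there are scalars such that
$$Xe_{s+1,t}=\alpha_{s,t}\,e_{s+1,t}+\beta_{s,t}\,e_{t,s+1},$$
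where the second term is absent if $(s,t)\notin\Omega_0$. The operator
$$Y=X-\sum_{(s,t)\in\Omega}\alpha_{s,t}P_{s,t}
      -\sum_{(s,t)\in\Omega_0}\beta_{s,t}U_{s,t}$$
lies in $\V$, so its kernel is reducing. This kernel contains every $e_{s+1,t}$,
hence every $L_{s,t}$ by Lemma \ref{cyclic}. Thus $Y=0$. Finally, the
coefficients of any such linear combination are recovered by applying it to the
vectors $e_{s+1,t}$, which proves linear independence.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{minimal}.}
By Proposition \ref{basis}, $P_{s,t}\V P_{s,t}=\C P_{s,t}$ if $s\neq t$, so
$L_{s,t}$ is minimal. If $s=t$, this corner is the two-dimensional algebra
$\C P_{s,s}+\C U_{s,s}$. By \eqref{flip}, its minimal projections are
$\frac12(P_{s,s}\pm U_{s,s})$. Hence $M_s^+$ and $M_s^-$ are minimal, and
$M_s^+\oplus M_s^-=L_{s,s}$. \hfill$\square$

\section{Unitarily equivalent reducing subspaces}

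It remains to sort the basis of Proposition \ref{basis} into blocks.

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{main}.}
Group together the basis operators whose subscripts form the same unordered pair
$\{s,t\}$. Different groups live on mutually orthogonal subspaces, and by
\eqref{flip} each group spans a $*$-algebra. So $\V$ is the direct sum of these
algebras, which are of three kinds.
\begin{itemize}
\item[(i)] Each of the $kl-\delta^2$ pairs $(s,t)\in\Omega\setminus\Omega_0$
gives $\C P_{s,t}\cong\C$.
\item[(ii)] Each of the $\delta$ pairs $(s,s)\in\Omega_0$ gives the span of the
two nonzero orthogonal projections $\frac12(P_{s,s}\pm U_{s,s})$, that is,
$\C\oplus\C$.
\item[(iii)] Each of the $(\delta^2-\delta)/2$ pairs $(s,t)\in\Omega_0$ with
$s<t$ gives the span of the matrix units $P_{s,t},U_{s,t},U_{t,s},P_{t,s}$, that
is, $M_2(\C)$.
\end{itemize}
Altogether there are $(\delta^2-\delta)/2$ copies of $M_2(\C)$ and
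$kl-\delta^2+2\delta$ copies of $\C$. \hfill$\square$
\vskip2mm

Listing the projections in these blocks recovers the remaining classification in
\cite{DH}.

\begin{cor}
Every nonzero reducing subspace for $M_p$ is a finite orthogonal sum of minimal
ones. The minimal ones are:
\begin{itemize}
\item[(i)] $L_{s,t}$, where $(s,t)\in\Omega\setminus\Omega_0$;
\item[(ii)] $M_s^+$ and $M_s^-$, where $(s,s)\in\Omega_0$;
\item[(iii)] $\{\alpha h+\beta U_{s,t}h:h\in L_{s,t}\}$, where
$(s,t)\in\Omega_0$, $s<t$ and $|\alpha|^2+|\beta|^2=1$.
\end{itemize}
Two distinct minimal reducing subspaces are unitarily equivalent if and only if
both are of kind {\rm(iii)} with the same pair $(s,t)$.
\end{cor}

The proof also locates the difference between the Bergman space and the Hardy
space $H^2(\mathbb{D}^2)$. On the latter, \eqref{Mp} holds with $\omega\equiv1$,
so $\Delta\phi$ vanishes for $u>1$ and the first step of Proposition
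\ref{pieces} fails. Indeed, all the spaces $L_{s,t}$ are then unitarily
equivalent.

\end{document}
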